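\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\lochom}{{\mathcal Hom}}
\newcommand{\obj}{{\mathfrak {Ob}}}
\newcommand{\mfd}{{\mathfrak d}}
\newcommand{\mfe}{{\mathfrak e}}
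\newcommand{\sfp}{{\sf p}}
\newcommand{\sfm}{{\sf m}}
\newcommand{\sfA}{{\sf A}}
\newcommand{\sfM}{{\sf M}}
\newcommand{\sfZ}{{\sf Z}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{ADHM Invariants of Arbitrary Rank and Wallcrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank two wallcrossing formula of Chuang, Diaconescu and Pan for ADHM
invariants of curves is extended to all D6-ranks and all walls. The invariants
themselves are then determined. In every genus and for every stability parameter,
each of them is the Euler characteristic integral, over indecomposable vector bundles,
of an explicit sum over trees. The conjectured integrality of the associated BPS
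numbers follows. For all local rational and elliptic curves the integral is an
explicit finite sum. In every positive genus there are local curves with equal
invariants of rank at most one and different invariants of rank two.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

ADHM sheaves were introduced by Diaconescu \cite{modADHM,chamberI} as a quiver
model for the stable pair theory of local curves. Their wallcrossing was
determined in \cite{chamberII} for a single D6-brane. In \cite{CDP}, Chuang,
Diaconescu and Pan allowed any number $v$ of D6-branes, defined invariants by
the method of Joyce and Song \cite{JS}, and proved a wallcrossing formula for $v=2$.
They used it to compute the asymptotic rank two invariants of the $(-1,-1)$ and
$(0,-2)$ curves, and noted that on these two curves higher ranks can be reached
recursively. They also conjectured that the BPS numbers defined by the multicover
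formula are integers. Refined rank two formulas were found by Chuang and Wang
\cite{CW}, and higher rank invariants of small crepant resolutions were studied by
Nagao \cite{Nagao}.

A wallcrossing formula determines only differences of invariants. The above
computations start from a chamber where the answer is known, and no such chamber
is available for a general local curve. The present paper removes the restriction
on the rank and, more importantly, gives a formula which needs no initial chamber.

Let $\CX=(X,M_1,M_2)$ consist of a smooth complex projective curve of genus $g$ and
two line bundles with $M=M_1\otimes M_2\simeq K_X^{-1}$. Set $\ell=-\deg M_1$.
A {\it type} is a triple of integers $\gamma=(r,e,v)$ with either $r\geq 1$, $v\geq 0$,
or $r=e=0$, $v\geq 1$. Set
\be\label{eq:forms}
\begin{aligned}
n(\gamma)&=e-r(g-1), &
\langle\gamma,\gamma'\rangle&=\ell rr'+v\,n(\gamma')-vv',\\
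s(\gamma)&=(-1)^{1+\langle\gamma,\gamma\rangle},\qquad &
\omega(\gamma,\gamma')&=\langle\gamma,\gamma'\rangle-\langle\gamma',\gamma\rangle
=v\,n(\gamma')-v'n(\gamma).
\end{aligned}
\ee
For a fixed type $\gamma$ with $r\geq 1$ and $\delta\in\IR$, let $A_\delta(\gamma)$ be the
ADHM invariant of \cite{CDP}, which is recalled in section (\ref{defbasic}), and let
\[
\mu_\delta(\gamma)=\frac{e+\delta v}{r},\qquad
\theta_\delta(r',e',v')=e'+\delta v'-\mu_\delta(\gamma)\,r'.
\]

The results are expressed in terms of the following weights. Let $T$ be an oriented
tree on $\{1,\ldots,k\}$, that is a tree with a direction chosen on each edge.
Suppose the vertices carry types $\gamma_i$, and let $\theta$ be a linear function
vanishing on $\sum\gamma_i$. For an arrow $\alpha:i\to j$, let $\gamma_\alpha$ be the sum
of the types in the component of $T\setminus\alpha$ containing $j$. If
$\theta(\gamma_\alpha)>0$ for some $\alpha$, set $w_\theta(T)=0$. Otherwise let $\Omega_T(t)$
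be the number of maps $f:\{1,\ldots,k\}\to\{1,\ldots,t\}$ with $f(j)\leq f(i)$ for every
arrow $\alpha:i\to j$, and $f(j)=f(i)$ whenever $\theta(\gamma_\alpha)<0$. This is a
polynomial in $t$, and one sets
\be\label{eq:weight}
w_\theta(T)=\Omega_T'(0).
\ee
Thus $w_\theta(T)=1$ if all $\theta(\gamma_\alpha)$ are negative, and $w_\theta(T)=1/2$ if one of
them vanishes and the others are negative.

\begin{theo}\label{wallthm}
Let $\gamma=(r,e,v)$ be any type with $r\geq 1$, and let $\delta_c\in\IR$. Write
$A_\pm=A_{\delta_c\pm\epsilon}$ for sufficiently small $\epsilon>0$, set
$A_+(0,0,v')=1/v'^2$, and let $\eta(r',e',v')=vr'-rv'$. Then
\be\label{eq:wall}
A_-(\gamma)=s(\gamma)\sum_{k\geq 1}\frac{1}{k!}
\sum_{\substack{\gamma_1+\cdots+\gamma_k=\gamma\\ \theta_{\delta_c}(\gamma_i)=0}}\
\prod_{i=1}^k s(\gamma_i)A_+(\gamma_i)\
\sum_T w_\eta(T)\prod_{i\to j}\omega(\gamma_i,\gamma_j).
\ee
Here the $\gamma_i=(r_i,e_i,v_i)$ are types, and $T$ runs over the oriented trees on
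$\{1,\ldots,k\}$ with $v_i/r_i<v_j/r_j\leq\infty$ for every arrow $i\to j$. The sum is finite.
\end{theo}

The case $v=2$, $\delta_c>0$ is \cite[Thm. 1.1]{CDP}. Formula \eqref{eq:wall} is a closed
form, for ADHM sheaves, of the general wallcrossing laws of \cite{JS,KS}.
Expansions of this kind go back to \cite{MPS,RSW,MozRei}. The main result of the paper
is the solution of these relations.

Fix an integer
\be\label{eq:N}
N\geq \max\{0,-\mu_\delta(\gamma)\}+(r-1)\max\{|\deg M_1|,|\deg M_2|\}.
\ee
Let $Y$ consist of a symbol $O$ of type $[O]=(0,0,1)$, and of the isomorphism classes of
indecomposable vector bundles $I$ on $X$ with $\mu_{\min}(I)\geq -N$, of type
$[I]=(\rk I,\deg I,0)$. Writing $\hom$ for $\dim\Hom$, set
\be\label{eq:b}
\begin{aligned}
b(I,J)&=\hom(I\otimes M_1,J)+\hom(I\otimes M_2,J)-\hom(I,J)-\hom(I\otimes M,J),\\
b(O,I)&=h^0(I),\qquad b(I,O)=h^1(I),\qquad b(O,O)=-1.
\end{aligned}
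\ee

\begin{theo}\label{mainthm}
For every $\CX$, every type $\gamma$ with $r\geq 1$ and every $\delta\in\IR$,
\be\label{eq:main}
A_\delta(\gamma)=s(\gamma)\sum_{k\geq 1}\ \sum_{a_1,\ldots,a_k\geq 1}
\frac{1}{k!\,a_1^2\cdots a_k^2}
\int\sum_T w_{\theta_\delta}(T)\prod_{i\to j}a_ia_j\,b(P_i,P_j)\ d\chi .
\ee
The integral is taken with respect to the Euler characteristic, over the bounded
family of $(P_1,\ldots,P_k)\in Y^k$ with $\sum a_i[P_i]=\gamma$. The inner sum runs over
all oriented trees on $\{1,\ldots,k\}$, the vertex $i$ carrying the type $a_i[P_i]$.
\end{theo}

Higgs fields and semistable moduli spaces no longer appear in \eqref{eq:main}, and the
integrand depends on $\delta$ only through the weights \eqref{eq:weight}.
Theorem (\ref{wallthm}) is proven in section (\ref{wallsect}) and theorem (\ref{mainthm}) in
section (\ref{indecsect}). Both rest on a dimensional reduction, in the sense of
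\cite{BBS,Kinjo}, which is carried out in section (\ref{adhmsect}). The idea of
counting Higgs bundles through indecomposable or positive vector bundles is due to
Schiffmann \cite{Schiffmann} and Mozgovoy and Schiffmann \cite{MozSch}.

The first application is the conjecture stated in \cite[Sect. 2.5]{CDP}. Define the BPS numbers
by $A_\delta(\gamma)=\sum_{d|\gamma}d^{-2}\,\overline A_\delta(\gamma/d)$. Stability chambers
are open intervals, so each of them contains irrational values of $\delta$.

\begin{coro}\label{integrality}
For every $\CX$, every type $\gamma$ with $r\geq 1$ and every irrational $\delta$, the number
$\overline A_\delta(\gamma)$ is an integer.
\end{coro}

A general cohomological integrality theorem for oriented $(-1)$-shifted symplectic
stacks is proven in \cite{BDIKP}. It is not used here. The proof below reduces to
quivers without potential, and gives a formula for these integers.

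Next let $g=0$. Exchanging $M_1$ and $M_2$ if necessary, one may assume $\ell\geq -1$.
Let $Q_\ell$ be the quiver with a vertex $O$ of type $(0,0,1)$ and a vertex $i$ of type
$(1,i,0)$ for each $i\in\IZ$. It has $\max\{0,\ell+1-|i-j|\}$ arrows $i\to j$, together with
$\max\{0,i+1\}$ arrows $O\to i$ and $\max\{0,-i-1\}$ arrows $i\to O$. The unframed part of
$Q_\ell$ is Mozgovoy's quiver for Higgs bundles on ${\mathbb P}^1$ \cite{Mozgovoy}.

\begin{coro}\label{genuszero}
Let $g=0$, $\ell\geq -1$, and let $\delta$ be irrational. Then, in every rank,
\be\label{eq:genuszero}
\overline A_\delta(\gamma)=s(\gamma)\sum_m \dim IH_c^*\big(M^{ss}_m(Q_\ell),\IQ\big).
\ee
Here $m$ runs over the finitely many dimension vectors of type $\gamma$ which admit a
$\theta_\delta$-stable representation, and $M^{ss}_m(Q_\ell)$ is the moduli space of
$\theta_\delta$-semistable representations. In particular $s(\gamma)\overline A_\delta(\gamma)\geq 0$.
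\end{coro}

In genus zero \eqref{eq:main} is an explicit finite sum. The same holds in genus one, by
proposition (\ref{genusone}). For $g\geq 2$ it involves Euler characteristics of
Brill-Noether loci, which are not evaluated here. One might hope for a formula in terms of
$g$ and $\ell$ alone, or in terms of the invariants of rank at most one. The last result shows that
no such formula exists in any positive genus.

\begin{coro}\label{jump}
Fix $X$ and $\ell$, and let $M_1$ vary in $\mathrm{Pic}^{-\ell}(X)$. Then all invariants
$A_\delta(r,e,v)$ with $v\leq 1$ are constant, and for $\delta>0$ so is
\[
A_\delta(2,0,2)+h^0(M_1^{-1}).
\]
In particular $A_\delta(2,0,2)$ is not constant if $g\geq 1$ and $0\leq\ell\leq 2g-2$.
\end{coro}

\section{ADHM invariants and dimensional reduction}\label{adhmsect}

\subsection{Definitions}\label{defbasic}
An ADHM sheaf $\CE$ consists of a coherent sheaf $E$ on $X$, a finite dimensional vector
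space $V$, and morphisms
\[
\Phi_i:E\otimes M_i\to E,\qquad \phi:E\otimes M\to V\otimes\CO_X,\qquad
\psi:V\otimes\CO_X\to E
\]
with $[\Phi_1,\Phi_2]+\psi\phi=0$. Its type is $(\rk E,\deg E,\dim V)$. These objects form an
abelian category with moduli stack $\obj(\CX)$. In a family, $V$ is a vector bundle on the base.

Fix $\gamma$ with $r\geq 1$ and $\delta\in\IR$, and write $\theta=\theta_\delta$. An object is called
semistable if $\theta$ vanishes on it and $\theta\leq 0$ on all its subobjects. In type $\gamma$ this
is $\delta$-semistability. The torsion of $E$ defines a subobject, so $E$ is locally free for a
semistable object. Let $\mfd(\gamma')$ be the stack function of semistable objects of type
$\gamma'$. The types $(0,0,v')$ occur only for $\delta=0$. Let $\mfe(\gamma)$ be the component of
type $\gamma$ of $\log(1+\sum\mfd(\gamma'))$ in the Hall algebra. By Joyce's no-poles theorem
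\cite[Thm. 8.7]{JoyceIII}, in the form used in \cite[Sect. 6]{Bridgeland}, one has
\be\label{eq:nopoles}
(\IL-1)\,\mfe(\gamma)=\sum_i c_i(\IL)\,[Z_i\to\obj(\CX)],
\ee
where the $Z_i$ are varieties mapping to the semistable locus and the $c_i$ are rational functions regular at $1$.
The invariant of \cite{JS,CDP} is
\be\label{eq:defA}
A_\delta(\gamma)=-\sum_i c_i(1)\,\chi(Z_i,\nu),
\ee
where $\nu$ is the Behrend function of $\obj(\CX)$.

For a variety $Z$ let
$\sfp(Z)=\sum_{i,j}(-1)^i\dim \mathrm{Gr}^W_jH^i_c(Z,\IQ)\,y^j$, and set $q=y^2=\sfp({\mathbb A}^1)$.
As usual $\sfp$ extends to stacks of finite type with affine stabilizers, with values in $\IQ(y)$.

\subsection{Truncation}\label{truncation}
Fix $N$ as in \eqref{eq:N}. Let $\sfM$ be the monoid consisting of $0$ and the types with
$e'\geq -Nr'$. Write $\gamma'\preceq\gamma$ if $\gamma'$ and $\gamma-\gamma'$ belong to $\sfM$.
There are finitely many such $\gamma'$. In any $\sfM$-graded algebra the remaining degrees
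span an ideal, and they will always be discarded. The component of degree $\gamma$ of an element $Z$ is written $[Z]_\gamma$.
Let ${\sf T}$ be the $\IQ(y)$-algebra with basis $x^{\gamma'}$ and product
\[
x^{\gamma'}x^{\gamma''}=q^{\langle\gamma'',\gamma'\rangle}x^{\gamma'+\gamma''}.
\]

Given a linear function $\theta$, an element $Z$ with constant term $1$ of any $\sfM$-graded algebra has a
unique factorization
\be\label{eq:factor}
Z=Z_+Z_0Z_-
\ee
where $Z_+-1$, $Z_0-1$, $Z_--1$ are supported in the nonzero degrees with $\theta>0$, $\theta=0$, $\theta<0$
respectively. This follows by induction on $r'+v'$. The induction also shows that the
components of $Z_0$ are noncommutative polynomials in those of $Z$, which do not depend on the algebra.

Let $\CB_{\gamma'}$ be the stack of pairs $P=(E,V)$ of type $\gamma'$, with $E$ locally free and
either zero or satisfying $\mu_{\min}(E)\geq -N$. It is smooth and of finite type. Let
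$\CM_{\gamma'}\subset\obj(\CX)$ be the open substack lying over $\CB_{\gamma'}$, let $\one_{\gamma'}$ be
its stack function, and set $\one=\sum_{\gamma'\preceq\gamma}\one_{\gamma'}$. The objects of these stacks are
closed under extensions and locally free quotients.

\begin{lemm}\label{HNlemma}
The middle factor of $\one$ in \eqref{eq:factor} is $1+\sum\mfd(\gamma')$.
\end{lemm}

{\it Proof.}
Let $\CE$ be locally free. Then $\theta$ attains a maximum on the subobjects of $\CE$. Since
$\theta$ is additive, the subobjects attaining it are closed under sums and intersections.
Two nested ones with the same $(r',v')$ coincide, so there are a smallest one $\CE_1$ and a
largest one $\CE_2$. Then $\theta>0$ on nonzero quotients of $\CE_1$, the object $\CE_2/\CE_1$ is semistable,
and $\theta<0$ on nonzero subobjects of $\CE/\CE_2$. In particular all three are locally free.
Conversely, given a filtration with these properties, every subobject has $\theta\leq\theta(\CE_1)$,
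equality holds for $\CE_2$, and equality forces the subobject to lie between $\CE_1$ and $\CE_2$.
Hence the filtration is unique.

It remains to show that a locally free object $\CE$ with $\rk E\leq r$ and $\theta\geq 0$ on all
quotients satisfies $\mu_{\min}(E)\geq -N$. Suppose not. Let $0=E_0\subset\cdots\subset E_h=E$ be the
Harder-Narasimhan filtration of $E$, with slopes $\mu_1>\cdots>\mu_h$. By \eqref{eq:N} there is $j<h$ with
$\mu_{j+1}<\min\{0,\mu_\delta(\gamma)\}$, and either $j=0$ or $\mu_j-\mu_{j+1}>\max_i|\deg M_i|$.
Then $E_j$ is preserved by $\Phi_1,\Phi_2$ and contains the image of $\psi$. So $(E_j,V)$ is a
subobject whose quotient has $\theta<0$, a contradiction.

Therefore all semistable objects in question occur in $\one$. Moreover $\CE$ occurs in $\one$ if and only if
its three factors do. This gives a factorization of $\one$ of the form \eqref{eq:factor}, with the stated
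middle factor.

\hfill $\Box$

\subsection{A global critical chart}\label{chart}
For pairs $P=(E,V)$ and $P'=(E',V')$ set
\[
\CF(P,P')=\lochom(E\otimes M_1,E')\oplus (V^\vee\otimes E').
\]
By Riemann-Roch,
\be\label{eq:RR}
\langle [P],[P']\rangle=\chi(\CF(P,P'))-\chi(E,E')-vv'.
\ee
Write $\CF=\CF(P,P)$. Then $(\Phi_1,\psi)$ is a section of $\CF$, and $(\Phi_2,\phi)$ is a
section of $\CF^\vee\otimes K_X$. Let $\CN_{\gamma'}$ be the stack of all $(P,\Phi_1,\psi)$ with
$P\in\CB_{\gamma'}$.

Choose an effective divisor $D$ with $H^1(\CF(P,P')(D))=0$ for all $P,P'$ in the stacks
$\CB_{\gamma'}$, $\gamma'\preceq\gamma$. Set $\kappa(\gamma',\gamma'')=(r'+v')r''\deg D$. On $\CB_{\gamma'}$ the
restriction map
\[
\rho:U=H^0(\CF(D))\longrightarrow U'=H^0(\CF(D)|_D)
\]
is a morphism of vector bundles computing $R\Gamma(\CF)$, and $\rk U'=\kappa(\gamma',\gamma')$.
By Serre duality its transpose computes $R\Gamma(\CF^\vee\otimes K_X)$, and
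$U'^\vee=H^0(\CF^\vee\otimes K_X|_D)$. Let $\CS_{\gamma'}$ be the total space of $U\oplus U'^\vee$,
with the function $W(u,u')=u'(\rho u)$. It is smooth of dimension
$\langle\gamma',\gamma'\rangle+2\kappa(\gamma',\gamma')$.

\begin{lemm}\label{critlemma}
The critical locus of $W$ on $\CS_{\gamma'}$ is isomorphic, as a stack, to $\CM_{\gamma'}$.
\end{lemm}

{\it Proof.}
Consider a point $(P,u,u')$ with values in an arbitrary $\IC$-algebra. The derivatives of $W$
along $u'$ vanish if and only if $u=(\Phi_1,\psi)\in H^0(\CF)$. Those along $u$ vanish if and only if
$u'$ is the restriction to $D$ of a section $(\Phi_2,\phi)\in H^0(\CF^\vee\otimes K_X)$, which is then unique.
Assume both conditions. Deform $E$ to first order by $\xi\in H^1(\lochom(E,E))$, and lift $u$ to the
deformed bundle $U$. The first order term of $\rho u$ represents the obstruction to deforming $u$ as a
regular section, which is $\pm([\xi,\Phi_1],\xi\psi)\in H^1(\CF)$. Hence the derivative of $W$ is
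\[
\pm\int_X\big(\tr(\Phi_2[\xi,\Phi_1])+\tr(\phi\,\xi\,\psi)\big)
=\pm\int_X\tr\big(\xi\,([\Phi_1,\Phi_2]+\psi\phi)\big),
\]
where $\int_X$ is the trace on $H^1(K_X)$. By relative Serre duality, this vanishes for all $\xi$ if and only if
the ADHM relation holds.

\hfill $\Box$

\subsection{Vanishing cycles}\label{vanishing}
Let $R$ be a smooth quasi-projective variety with a function $W$ such that
$\Crit(W)\subset W^{-1}(0)$. Let $\varphi_W\in K_0(\mathrm{Var}/R)[\IL^{-1}]$ be $[W^{-1}(0)]$ minus the
motivic nearby fiber of Denef and Loeser, with the monodromy action forgotten. For $Z\to R$, let
$\sfp(Z,\varphi_W)$ be the value of $\sfp$ on the pullback of $\varphi_W$ to $Z$. Three known facts
will be used.
\begin{itemize}
\item[(V1)] The class $\varphi_W$ commutes with smooth pullback and is supported on $\Crit(W)$. Its
fiberwise Euler characteristic is $(-1)^{\dim R}$ times the Behrend function of $\Crit(W)$
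\cite{DL}, \cite[Sect. 4]{JS}.
\item[(V2)] Suppose $\IC^\times$ acts on $R$ preserving $W$. Let $R^0$ be a union of fixed components, whose
attracting variety $R^+\to R^0$ has fibers of dimension $d$. Then
$\sfp(R^+,\varphi_W)=q^d\,\sfp(R^0,\varphi_{W|R^0})$. This is the integral identity conjectured in
\cite{KS}, in the form proven in \cite[Sect. 4]{Bu}. For sheaf theoretic versions see \cite{Richarz,Descombes}.
\item[(V3)] Suppose $R$ is a vector bundle of rank $\kappa$ over a smooth variety and $W$ is linear on the fibers.
Let $R'$ be the locus in the base over which $W$ vanishes identically. Then
$\sfp(R,\varphi_W)=q^\kappa\,\sfp(R')$. Indeed, by \cite{NP} applied on trivializing open sets, the total
nearby fiber is $[W^{-1}(1)]$, and $[W^{-1}(0)]-[W^{-1}(1)]=\IL^\kappa[R']$.
\end{itemize}

Set
\[
\sfZ=\sum_{\gamma'\preceq\gamma}\sfp(\CN_{\gamma'})\,x^{\gamma'}\in{\sf T},
\]
and let $\sfZ_0$ be its middle factor with respect to $\theta_\delta$.

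\begin{prop}\label{reduction}
The function $(q-1)[\log\sfZ_0]_\gamma$ is regular at $y=1$, with value $s(\gamma)A_\delta(\gamma)$.
\end{prop}

{\it Proof.}
Choosing bases of $V$ and of the space of sections of a sufficiently positive twist of $E$ gives a presentation
$\CS_\gamma=[R_\gamma/G]$. Here $G$ is a product of general linear groups, and $R_\gamma$ is a vector bundle over a
smooth open subscheme of a Quot scheme. For a stack $\CZ\to\CS_\gamma$ of finite type set
\[
\sfp(\CZ,\varphi)=\sfp(\CZ\times_{\CS_\gamma}R_\gamma,\varphi_W)/\sfp(G).
\]
This extends linearly to stack functions. By (V1), $\varphi_W$ is $G$-invariant. Since $G$-torsors are Zariski locally trivial,
$\sfp(Z,\varphi)$ is a Laurent polynomial for every variety $Z$, and $\sfp([Z/H],\varphi)=\sfp(Z,\varphi)/\sfp(H)$ for every special
group $H$. If $Z$ maps to $\CM_\gamma$, then by (V1) and lemma (\ref{critlemma}) the value of $\sfp(Z,\varphi)$
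at $y=1$ is $(-1)^{\dim\CS_\gamma}\chi(Z,\nu)$. Thus \eqref{eq:nopoles} and \eqref{eq:defA} show that
$(q-1)\sfp(\mfe(\gamma),\varphi)$ is regular at $y=1$, with value $s(\gamma)A_\delta(\gamma)$.

By lemma (\ref{HNlemma}), $\mfe(\gamma)$ is a polynomial in the $\one_{\gamma'}$, and $[\log\sfZ_0]_\gamma$ is given by
the same polynomial in the components of $\sfZ$. It therefore suffices to prove that
\be\label{eq:product}
\sfp(\one_{\gamma_1}*\cdots*\one_{\gamma_k},\varphi)
=q^{\kappa(\gamma,\gamma)+\sum_{i<j}\langle\gamma_j,\gamma_i\rangle}\prod_{i=1}^k\sfp(\CN_{\gamma_i})
\ee
whenever $\gamma_1+\cdots+\gamma_k=\gamma$. The first factor of a Hall product is taken to be the subobject.

Let $\CS^+$ be the stack of points $(P,u,u')$ of $\CS_\gamma$, together with a filtration of $P$ which is preserved by
$u,u'$ and has successive quotients $P_i\in\CB_{\gamma_i}$. By the choice of $D$,
$H^0(\CF(P_i,P_j)^\vee\otimes K_X(-D))=0$ for all $i,j$. Hence a section $(\Phi_2,\phi)$ preserves the filtration if and only if
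its restriction to $D$ does. So the points of $\CS^+$ over $\CM_\gamma$ are those of the Hall product. Since $\varphi$ is
supported on $\CM_\gamma$, the left hand side of \eqref{eq:product} is $\sfp(\CS^+,\varphi)$.

The decomposition of $\gamma$ determines a one parameter subgroup $\lambda$ of $G$, with parabolic subgroup $G^+$ and
Levi subgroup $G^0$. The variety $R^0=\prod R_{\gamma_i}$ is open and closed in the fixed locus of $\lambda$. If $R^+$ is
its attracting variety, then $\CS^+=[R^+/G^+]$ and $\CS^0=\prod\CS_{\gamma_i}=[R^0/G^0]$. This is the standard description
of filtered points of a quotient stack \cite[Sect. 1.4]{HL}. Now (V2) gives
$\sfp(\CS^+,\varphi)=q^{d}\,\sfp(\CS^0,\varphi)$ with $d=\dim\CS^+-\dim\CS^0$.

Each pair $i<j$ makes three contributions to $d$. Extensions of $P_j$ by $P_i$ contribute $-\chi(E_j,E_i)-v_jv_i$.
The components of $u$ contribute $\chi(\CF(P_j,P_i))+\kappa(\gamma_j,\gamma_i)$, and those of $u'$ contribute
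$\kappa(\gamma_i,\gamma_j)$. By \eqref{eq:RR},
\[
d=\sum_{i<j}\big(\langle\gamma_j,\gamma_i\rangle+\kappa(\gamma_j,\gamma_i)+\kappa(\gamma_i,\gamma_j)\big).
\]
Finally, (V3) applied to the variables $u'$ gives
$\sfp(\CS^0,\varphi)=\prod_i q^{\kappa(\gamma_i,\gamma_i)}\sfp(\CN_{\gamma_i})$. This proves \eqref{eq:product}.

\hfill $\Box$

\section{Wallcrossing formulas in arbitrary rank}\label{wallsect}

\subsection{Graph identities}\label{graphs}
The following lemma combines Mayer's cluster expansion with the Harder-Narasimhan recursion for abelian
quivers, compare \cite{MPS,MozRei}. It uses only the monoid $\sfM$ and the bilinear form. It therefore also applies to
$\sfM=\IZ_{\geq 0}^{p}$ with any integral bilinear form.

A {\it configuration} $C$ on a finite set $S$ consists of nonzero elements $\gamma_i\in\sfM$, $i\in S$, with sum
$\gamma(C)\preceq\gamma$, and of integers $b_{ij}$, $i\neq j$, with $b_{ij}-b_{ji}=\omega(\gamma_i,\gamma_j)$.
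A {\it weight system} is a finitely supported function $\sfm$ from isomorphism classes of configurations to $\IQ(y)$, with
$\sfm(\emptyset)=1$, satisfying two conditions.
\begin{itemize}
\item[$(i)$] Let $C',C''$ be configurations on $S',S''$ with $\gamma(C')+\gamma(C'')\preceq\gamma$. Then the sum of $\sfm(C)$ over all
$C$ on $S'\sqcup S''$ restricting to $C'$ and $C''$ is $\sfm(C')\sfm(C'')$.
\item[$(ii)$] The function $(q-1)^{|S|}\sfm(C)$ is regular at $y=1$. Its value there is denoted by $\sfm_0(C)$.
\end{itemize}
With $C$ running over the configurations on $\{1,\ldots,k\}$, set
\be\label{eq:Zm}
Z(\sfm)=\sum_{k\geq 0}\frac1{k!}\sum_C\sfm(C)\,
q^{\sum_{i<j}(\langle\gamma_i,\gamma_j\rangle+b_{ji})}\,x^{\gamma(C)}\in{\sf T}.
\ee
Note that $\langle\gamma_i,\gamma_j\rangle+b_{ji}$ is symmetric in $i,j$.

\begin{lemm}\label{treelemma}
Let $\theta$ be a linear function with $\theta(\gamma)=0$. Then
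\[
\lim_{y\to1}(q-1)[\log Z(\sfm)_0]_\gamma=
\sum_{k\geq1}\frac1{k!}\sum_{\gamma(C)=\gamma}\sfm_0(C)\sum_Tw_\theta(T)\prod_{i\to j}b_{ij},
\]
where $T$ runs over all oriented trees on $\{1,\ldots,k\}$.
\end{lemm}

{\it Proof.}
Consider directed graphs $\Gamma$ without loops, with at most one arrow $i\to j$ for each ordered pair, and with vertices
labelled by nonzero elements of $\sfM$. Call a set of vertices closed if no arrow leaves it. Functions on isomorphism classes of such graphs
form an associative algebra with product
\[
(F'*F'')(\Gamma)=\sum_{S'\ \mathrm{closed}}F'(\Gamma|_{S'})\,F''(\Gamma|_{S\setminus S'}).
\]
Let $\beta_{ij}=\langle\gamma_i,\gamma_j\rangle-b_{ij}$, which is symmetric in $i,j$, and set
\[
Z_F=\sum_{k\geq0}\frac1{k!}\sum_C\sfm(C)\,q^{\sum_{i<j}\beta_{ij}}
\sum_\Gamma F(\Gamma)\prod_{i\to j}(q^{b_{ij}}-1)\ x^{\gamma(C)}.
\]
For the constant function $F=1$ this is $Z(\sfm)$.

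The map $F\mapsto Z_F$ is an algebra homomorphism. Indeed, fix $S=S'\sqcup S''$ and the graphs on $S'$ and $S''$.
The set $S'$ is closed if there are no arrows from $S'$ to $S''$, while the arrows from $S''$ to $S'$ are arbitrary. Summing over the latter, each pair
$i\in S'$, $j\in S''$ contributes $q^{\beta_{ij}+b_{ji}}=q^{\langle\gamma_j,\gamma_i\rangle}$. This is the factor in the product of
${\sf T}$. It does not involve $b_{ij}$ or $b_{ji}$, so these can be summed over using $(i)$.

Regard closed sets as subobjects and their complements as quotients. The first paragraph of the proof of lemma
(\ref{HNlemma}) then gives a factorization $1=F_+*F_0*F_-$ of the constant function. Here $F_0$ is the characteristic function of graphs with
$\theta(S)=0$ and $\theta\leq0$ on closed sets. By uniqueness in \eqref{eq:factor}, $Z(\sfm)_0=Z_{F_0}$, hence
$\log Z(\sfm)_0=Z_{\log F_0}$.

The convolution power $F_0^{*t}(\Gamma)$ is a polynomial in $t$, whose derivative at $0$ is $(\log F_0)(\Gamma)$. It vanishes at $t=0$ if
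$\Gamma$ is nonempty. The function $F_0$ is multiplicative on disjoint unions of graphs, and so are its convolution powers. Therefore
$\log F_0$ vanishes on disconnected graphs. A connected graph on $k$ vertices has at least $k-1$ arrows, with equality only
for oriented trees. By $(ii)$ only trees contribute to the limit, and each arrow contributes $b_{ij}$.

It remains to evaluate $\log F_0$ on a tree $T$ with $\theta(S)=0$. For any set of vertices $S'$, $\theta(S')$ is the sum of
$\theta(\gamma_\alpha)$ over the arrows entering $S'$, minus the sum over the arrows leaving $S'$. This is clear for a single vertex, and both
sides are additive. The set defining $\gamma_\alpha$ is closed. Hence $F_0(T)=1$ if and only if all $\theta(\gamma_\alpha)\leq0$, and otherwise all
$F_0^{*t}(T)$ vanish. If $F_0(T)=1$, then $F_0^{*t}(T)$ counts the chains $\emptyset=S_0\subseteq\cdots\subseteq S_t=S$ of closed sets with $\theta=0$.
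These are the chains of closed sets entered only by arrows with $\theta(\gamma_\alpha)=0$. So $F_0^{*t}(T)=\Omega_T(t)$, and $(\log F_0)(T)=w_\theta(T)$.

\hfill $\Box$

\subsection{Crossing a wall}\label{crossing}
\ \par
{\it Proof of Theorem (\ref{wallthm}).}
There are finitely many types with $r'\leq r$, $v'\leq v$ and $\theta_{\delta_c}(\gamma')=0$. They will be said to lie on the wall. Choose $N$ so large that
they belong to $\sfM$, and that \eqref{eq:N} holds for those with $r'\geq1$ and for all $\delta$ near $\delta_c$. Let $G$ be the middle factor of $\sfZ$ with
respect to $\theta_{\delta_c}$. For any linear function $\zeta$ and small $\epsilon>0$, uniqueness in \eqref{eq:factor} shows that the middle factor
of $\sfZ$ for $\theta_{\delta_c}+\epsilon\zeta$ is the middle factor of $G$ for $\zeta$.

Applying \eqref{eq:factor} repeatedly, write $G=\prod_\tau G_\tau$ in decreasing order of $\tau\in[0,\infty]$, with $G_\tau-1$ supported on the types
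on the wall with $v'/r'=\tau$. Such types are proportional, so their monomials commute. Write $\log G_\tau=\sum a_{\gamma'}x^{\gamma'}$.

If $\gamma'$ lies on the wall and $\tau=v'/r'<\infty$, the linear function attached to $\gamma'$ and $\delta_c+\epsilon$ is
$\theta_{\delta_c}+\epsilon\zeta$, where $\zeta(\gamma'')=v''-\tau r''$. So proposition (\ref{reduction}) gives
\be\label{eq:aplus}
\lim_{y\to1}(q-1)a_{\gamma'}=s(\gamma')A_+(\gamma').
\ee
The factor $G_\infty$ is nontrivial only if $\delta_c=0$. In that case, with $z=x^{(0,0,1)}$,
\[
G_\infty=\sum_{j\geq0}\frac{x^{(0,0,j)}}{\sfp(GL_j)}=\sum_{j\geq0}\frac{z^j}{(q-1)\cdots(q^j-1)}
=\exp\sum_{j\geq1}\frac{(-1)^{j-1}z^j}{j(q^j-1)}
\]
by Euler's identity. Hence \eqref{eq:aplus} also holds for $\gamma'=(0,0,j)$.

Define $\sfm(C)=\prod_ia_{\gamma_i}$ if all $\gamma_i$ lie on the wall and
\[
b_{ij}=\begin{cases}\omega(\gamma_i,\gamma_j)&\text{if } v_i/r_i<v_j/r_j,\\ 0&\text{otherwise.}\end{cases}
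\]
Set $\sfm(C)=0$ for all other $C$. This is a weight system. If the vertices are numbered so that $v_i/r_i$ is weakly decreasing, the exponent in \eqref{eq:Zm} is
$\sum_{i<j}\langle\gamma_j,\gamma_i\rangle$. Expanding the ordered product $\prod_\tau\exp(\log G_\tau)$ therefore gives $G=Z(\sfm)$.
Finally, the linear function attached to $\gamma$ and $\delta_c-\epsilon$ is $\theta_{\delta_c}+\epsilon\eta/r$. Proposition (\ref{reduction}) and
lemma (\ref{treelemma}), applied to $G$ and $\eta$, yield \eqref{eq:wall}.

\hfill $\Box$

\begin{rema}
For $v=2$ and $\delta_c>0$ the trees in \eqref{eq:wall} have three shapes. Each consists of a core, with leaves of rank $v_i=0$ attached.
The core may be a single vertex of rank two, which gives $A_+(\gamma)$ and the first sum in \cite[Thm. 1.1]{CDP}.
Otherwise it has two vertices $1,2$ of rank one. Let $\tilde r_1,\tilde r_2$ be the sums of the $r_i$ over each of them and its leaves.
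They are joined either by an arrow $1\to2$, with $w_\eta=\frac12(1+\sgn(\tilde r_1-\tilde r_2))$, or through a vertex $h$ of rank zero, with
\[
w_\eta=\tfrac12\big(\sgn(\tilde r_1-\tilde r_2+r_h)-\sgn(\tilde r_1-\tilde r_2-r_h)\big).
\]
The constant term of the first weight gives the second sum in that formula, and the sign functions give the third.
\end{rema}

\section{Summation over indecomposable bundles}\label{indecsect}

\subsection{The closed formula}\label{closed}
Pairs $P=(E,V)$ form a Krull-Schmidt category with $\Hom(P,P')=\Hom(E,E')\oplus\Hom(V,V')$. Its indecomposable objects are $O=(0,\IC)$ and
the indecomposable bundles. Set
\[
c(P,P')=h^0(\CF(P,P'))-\hom(P,P'),
\]
and extend \eqref{eq:b} biadditively to all pairs. By \eqref{eq:RR} and Serre duality,
\be\label{eq:bc}
b(P,P')=c(P,P')+c(P',P)-\langle[P'],[P]\rangle.
\ee
In particular $b(P,P')-b(P',P)=\omega([P],[P'])$, and $b(P,P)\equiv\langle[P],[P]\rangle$ modulo $2$.

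Only the part of $Y$ with types $\preceq\gamma$ is relevant, and it will again be denoted by $Y$. The indecomposable pairs form a constructible
subset of $\bigsqcup_{\gamma'\preceq\gamma}\CB_{\gamma'}$. Stratifying it by gerbes gives a morphism $\CI\to Y$, which makes $Y$ a finite disjoint union of
quasi-projective varieties. This structure is unique up to constructible bijection. The functions $b,c$ are constructible on $Y\times Y$.

For an automorphism $\sigma$ of finite order of a variety $Z$, let
\[
\sfp_\sigma(Z)=\sum_{i,j}(-1)^i\tr\big(\sigma\,|\,\mathrm{Gr}^W_jH^i_c(Z,\IQ)\big)\,y^j.
\]
This is additive on invariant stratifications and multiplicative on products. Its value at $y=1$ is $\chi(Z^\sigma)$, by the Lefschetz fixed point formula. It defines
an integral $\int d\sfp_\sigma$ of $\sigma$-invariant constructible functions. For $a=(a_1,\ldots,a_k)$, let $\sigma_a$ act on
$Y^a=\prod_i Y^{a_i}$ by a cyclic shift in each factor. For a point of $Y^a$, let ${\bf P}_i$ be the direct sum of its coordinates in the $i$-th factor, and let
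${\bf P}=\bigoplus{\bf P}_i$.

\begin{lemm}\label{cyclelemma}
For every $\gamma'\preceq\gamma$,
\[
\sfp(\CN_{\gamma'})=\sum_{k\geq0}\frac1{k!}\sum_{a_1,\ldots,a_k\geq1}\ \prod_{i=1}^k\frac1{a_i(1-q^{-a_i})}
\int_{[{\bf P}]=\gamma'}q^{c({\bf P},{\bf P})}\,d\sfp_{\sigma_a}.
\]
\end{lemm}

{\it Proof.}
For a stack, the expansion of $\sfp$ in $y^{-1}$ is the weight series of its compactly supported cohomology.
Stratify $\CB_{\gamma'}$ so that on each stratum $\CZ$ the number $m$ of indecomposable summands $P_i$ of $P$ is constant, and so are
\[
h^0(\CF),\qquad d'=\sum_i\dim\End P_i,\qquad d=\dim\End P-d'.
\]
The part of $\CN_{\gamma'}$ over $\CZ$ contributes $q^{h^0(\CF)}\sfp(\CZ)$. Let $\widetilde\CZ\subset\CI^m$ and $\widetilde Z\subset Y^m$ be the preimages
of $\CZ$ under direct sum. After refining the stratification, they may be assumed locally closed.

The fiber of $[\widetilde\CZ/S_m]\to\CZ$ over $P$ parameterizes the unordered decompositions of $P$ into indecomposables. It is the variety of maximal tori
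of the connected group $\Aut P$. This variety is smooth of dimension $d$ and has the rational cohomology of a point. By the Leray spectral sequence,
$\sfp(\CZ)=q^{-d}\sfp([\widetilde\CZ/S_m])$.

The fibers of $\widetilde\CZ\to\widetilde Z$ are the classifying stacks of $\prod\Aut P_i$, and each $\Aut P_i$ is the product of the scalars and a unipotent
group. Hence the compactly supported direct images are constant sheaves. Together they form a polynomial ring on $m$ generators of weight $-2$ and even degree, twisted by $q^{-d'}$, and
$S_m$ permutes the generators. Taking $S_m$-invariants gives
\[
\sfp(\CZ)=q^{-\dim\End P}\,\frac1{m!}\sum_{\sigma\in S_m}\sfp_\sigma(\widetilde Z)\prod_{\text{cycles}}\frac{1}{1-q^{-\text{length}}}.
\]
Now sum over the strata. For any function of the cycle type, $\sum_m\frac1{m!}\sum_{\sigma\in S_m}$ is the same as
$\sum_k\frac1{k!}\sum_a\frac1{a_1\cdots a_k}$. The lemma follows.

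\hfill $\Box$

{\it Proof of Theorem (\ref{mainthm}).}
A point of $Y^a$ of total type $\preceq\gamma$ determines a configuration, with $\gamma_i=[{\bf P}_i]$ and $b_{ij}=b({\bf P}_i,{\bf P}_j)$. The locus $Y^a_C$ where this
configuration equals $C$ is constructible and $\sigma_a$-invariant. Set
\[
\sfm(C)=\sum_a\prod_{i=1}^k\frac1{a_i(1-q^{-a_i})}\int_{Y^a_C}q^{\sum_ic({\bf P}_i,{\bf P}_i)}\,d\sfp_{\sigma_a}.
\]
Condition $(i)$ of section (\ref{graphs}) holds since $\sfp_\sigma$ is multiplicative. Condition $(ii)$ holds since the integrals are Laurent polynomials. The fixed locus of
$\sigma_a$ is $Y^k$, and on it ${\bf P}_i=P_i^{\oplus a_i}$. Therefore
\[
\sfm_0(C)=\sum_a\frac{1}{a_1^2\cdots a_k^2}\,\chi\big\{(P_i)\in Y^k\ \big|\ a_i[P_i]=\gamma_i,\ a_ia_jb(P_i,P_j)=b_{ij}\big\}.
\]
By \eqref{eq:bc}, $\langle\gamma_i,\gamma_j\rangle+b_{ji}=c({\bf P}_i,{\bf P}_j)+c({\bf P}_j,{\bf P}_i)$. So lemma (\ref{cyclelemma}) states that $\sfZ=Z(\sfm)$.
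Proposition (\ref{reduction}) and lemma (\ref{treelemma}) now give \eqref{eq:main}.

\hfill $\Box$

\subsection{Integrality}\label{integralsect}
Let $P=\bigoplus_{j=1}^pP_j^{\oplus m_j}$ have type $\gamma$, with the $P_j\in Y$ distinct. The matrix $b_{ij}=b(P_i,P_j)$ defines a bilinear form $b$ on $\IZ^p$,
and $\theta_\delta$ induces a linear function on $\IZ^p$. Let $\sfA(b;m)$ be the right hand side of \eqref{eq:main}, with the integral replaced by the finite sum over those
tuples of elements of $\{P_1,\ldots,P_p\}$ whose direct sum, with multiplicities $a_i$, is $P$. The sign $s(\gamma)$ equals $(-1)^{1+b(m,m)}$. In this form
$\sfA(b;m)$ makes sense for any integer matrix $b$. Define $\overline\sfA$ by $\sfA(b;m)=\sum_{d|m}d^{-2}\,\overline\sfA(b;m/d)$.

The isomorphism classes of pairs $P$ form a union of symmetric powers of $Y$. By Fubini's theorem for Euler integrals, $A_\delta(\gamma)$ is the integral of
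$\sfA(b;m)$ over all $P$ of type $\gamma$. The map $P\mapsto P^{\oplus d}$ identifies the pairs of type $\gamma/d$ with the pairs of type $\gamma$ whose
multiplicities are all divisible by $d$. Hence M\"obius inversion gives
\be\label{eq:BPS}
\overline A_\delta(\gamma)=\int_{[P]=\gamma}\overline\sfA(b;m)\,d\chi.
\ee

\begin{lemm}\label{quiverlemma}
Let $\delta$ be irrational. Then $\overline\sfA(b;m)$ is an integer. Suppose moreover that there is a quiver $Q$ with $b_{ij}$ arrows $i\to j$ for $i\neq j$, and
$b_{ii}+1$ loops at $i$. Then
\[
\overline\sfA(b;m)=(-1)^{1+b(m,m)}\dim IH_c^*(M^{ss}_m(Q),\IQ)
\]
if there is a $\theta_\delta$-stable representation of dimension $m$, and $\overline\sfA(b;m)=0$ otherwise.
\end{lemm}

{\it Proof.}
Suppose first that $Q$ exists. In the algebra ${\sf T}$ of $(\IZ^p,b)$, the generating series of the stacks of representations of $Q$ is
\[
\sfZ^Q=\sum_{m'}\frac{q^{b(m',m')}}{\prod_j(1-q^{-1})\cdots(1-q^{-m'_j})}\,x^{m'}.
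\]
The expression $\prod_{i=1}^h(1-q^{-i})^{-1}$ is the average over $S_h$ of $\prod_{\text{cycles}}(1-q^{-\text{length}})^{-1}$. So $\sfZ^Q$ has the expansion in lemma
(\ref{cyclelemma}), with $Y$ a set of $p$ points and $c=b$. Write $\log\sfZ_0^Q=\sum a_{m'}x^{m'}$. The proof of theorem (\ref{mainthm}) then shows that
\[
\sfA(b;m)=(-1)^{1+b(m,m)}\lim_{y\to1}(q-1)a_m.
\]
By the Harder-Narasimhan recursion \cite{Reineke}, $\sfZ_0^Q$ is the series of the stacks of semistable representations.

Give a dimension vector of type $(r',e',v')$ the slope $\theta_\delta/(r'+v')$. Since $\delta$ is irrational, dimension vectors of equal slope have proportional types.
The antisymmetrization $\omega$ of $b$ therefore vanishes on them, so the stability condition is generic in the sense of \cite{MR}. A small rational perturbation of $\delta$
does not change the signs of $\theta_\delta$ on the dimension vectors $m'\leq m$, so the moduli spaces exist. Let $I_m(y)$ be the weight polynomial of $IH_c^*(M_m^{ss}(Q))$ if stable
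representations exist, and zero otherwise. The theorem of Meinhardt and Reineke \cite[Thm. 1.1]{MR} states, in the present notation, that
\be\label{eq:MR}
a_m=\sum_{dm'=m}(-1)^{b(m,m)+b(m',m')}\,\frac{q^{\binom d2b(m',m')}\,I_{m'}(y^d)}{d\,(q^d-1)}.
\ee
Taking the limit gives $\overline\sfA(b;m)=(-1)^{1+b(m,m)}I_m(1)$.

Since $a_m\in\IQ(q)$, induction in \eqref{eq:MR} shows that $I_m$ is even in $y$. The moduli space is projective over an affine variety, which is contracted to a point by scaling
the arrows. Its intersection cohomology is therefore pure, hence concentrated in even degrees. So $I_m(1)$ is its total dimension.

For general $b$, replace every entry $b_{ij}$ by $b_{ij}+2t$. This changes neither the antisymmetrization of $b$ nor the signs, and $\overline\sfA$ becomes a polynomial
in $t$. By the first case, this polynomial takes integer values at all large integers $t$. It therefore takes an integer value at $t=0$.

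\hfill $\Box$

{\it Proof of Corollary (\ref{integrality}).}
By lemma (\ref{quiverlemma}), the integrand in \eqref{eq:BPS} is an integer valued constructible function.

\hfill $\Box$

\section{Invariants in genus zero and in positive genus}\label{genussect}

\subsection{Rational curves}
\ \par
{\it Proof of Corollary (\ref{genuszero}).}
The indecomposable bundles are the $\CO_X(i)$, so \eqref{eq:BPS} is a finite sum over the dimension vectors supported on $O$ and on $i\geq-N$. From \eqref{eq:b},
\[
b(\CO_X(i),\CO_X(j))=\max\{|i-j|,\ell+1\}-\max\{|i-j|,1\}.
\]
This is $\ell$ for $i=j$, and $\max\{0,\ell+1-|i-j|\}$ otherwise. Together with the second line of \eqref{eq:b}, it shows that the quiver in lemma (\ref{quiverlemma})
is a full subquiver of $Q_\ell$. This proves \eqref{eq:genuszero} with the sum truncated at $-N$. All terms have the same sign and the result does not depend on $N$, so no other
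dimension vectors contribute.

\hfill $\Box$

For example, let $\ell=1$, which is the $(1,-3)$ curve, and let $\delta\gg0$. Then \eqref{eq:main} gives $A_\delta(2,e,1)=-1,2,-5$ for $e=-1,0,1$, and
$A_\delta(2,1,2)=-3$.

\subsection{Elliptic curves}
Let $g=1$. Let $F_h$ be Atiyah's indecomposable bundle of rank $h$ and degree zero with $h^0(F_h)=1$. Write $b=b'+b''$, where
\[
\begin{aligned}
&b'(I,J)=\max\{0,\ |\ell|\rk(I^\vee\otimes J)-|\deg(I^\vee\otimes J)|\},\\
&b'(O,I)=\max\{0,\deg I\},\qquad b'(I,O)=\max\{0,-\deg I\},\qquad b'(O,O)=-1.
\end{aligned}
\]
For a line bundle $L$, let $\iota(L)=1$ if $L$ is trivial, and $\iota(L)=0$ otherwise. By \cite{Atiyah}, indecomposable bundles are semistable.
Moreover, for $J$ indecomposable of the same slope as $F_h\otimes L$, the dimension of the space of morphisms in either direction is $\min\{h,h'\}$ if $J\simeq F_{h'}\otimes L$, and zero if $J$ is not of this form.
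A semistable bundle of nonzero degree $d$ has $h^0=\max\{0,d\}$. It follows that $b''(O,O)=0$ and
\be\label{eq:bsecond}
\begin{aligned}
b''(F_h\otimes L,F_{h'}\otimes L\otimes L')&=\min\{h,h'\}\big(\iota(L'\otimes M_1)+\iota(L'\otimes M_1^{-1})-2\iota(L')\big),\\
b''(O,F_h\otimes L)&=b''(F_h\otimes L,O)=\iota(L).
\end{aligned}
\ee
Let $Y_0\subset Y$ consist of $O$ and the bundles of the form $F_h\otimes M_1^j$, $j\in\IZ$. It also follows that $b''$ vanishes between $Y_0$ and its complement, in both orders.

\begin{prop}\label{genusone}
For $g=1$, formula \eqref{eq:main} remains valid if the integral is replaced by the sum over $(P_1,\ldots,P_k)\in Y_0^k$, and $\prod_{i\to j}b(P_i,P_j)$ is replaced by
\[
\sum_{T''}\ \prod_{(i\to j)\in T''}b''(P_i,P_j)\prod_{(i\to j)\notin T''}b'(P_i,P_j).
\]
Here $T''$ runs over the spanning forests in $T$ each of whose components has a vertex with $P_i=O$. Only finitely many terms are nonzero.
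\end{prop}

{\it Proof.}
Expand $\prod(b'+b'')$ as a sum over all spanning forests $T''$, and fix the types of the $P_i$. Suppose a component of $T''$ contains only bundles. Since $b'$ depends only on types, the
integrand is invariant under tensoring all bundles of that component by an element of $\mathrm{Pic}^0(X)$. Indecomposable bundles of a given type are parameterized by $X$, with a
transitive action of $\mathrm{Pic}^0(X)$ \cite{Atiyah}. Integrating out all coordinates except one in that component thus leaves a constant function on $X$, whose integral is zero.
In the remaining terms every vertex is joined within $T''$ to a vertex $O$. The integrand is then supported on $Y_0^k$, and by \eqref{eq:bsecond} only the bundles $F_h\otimes M_1^j$ with
$h\leq r$ and $|j|<r$ occur.

\hfill $\Box$

\subsection{Dependence on the twisting data}
\ \par
{\it Proof of Corollary (\ref{jump}).}
In \eqref{eq:main} fix $a$, $T$ and the types of the $P_i$. The bundles $M_1,M_2$ enter only through the edges which join two bundles. Call such an edge outer if one of the two
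components of its complement has no vertex $O$. Expand its factor $b$ into the four terms of \eqref{eq:b}. Replace $(M_1,M_2)$ by $(M_1\otimes L,M_2\otimes L^{-1})$, with $\deg L=0$,
on this edge only. In each of the four terms the change is undone by tensoring all bundles of that component by $L$, $L^{-1}$ or $\CO_X$. This preserves the domain of integration and the factors of all
other edges. Treating one edge at a time, one sees that a tree contributes a constant if all its edges between bundles are outer. This is always the case if $v\leq1$.

Now let $\gamma=(2,0,2)$ and $\delta>0$, so that $s(\gamma)=-1$. The only trees with an edge between bundles which is not outer are the paths with consecutive vertices $O,L_1,L_2,O$, where $L_1,L_2$ are line bundles
and all $a_i=1$. Since $\theta_\delta([O])>0$, the two end arrows must point away from $O$. They contribute $h^0(L_1)h^0(L_2)$. As $\deg L_1+\deg L_2=0$, this forces
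$L_1\simeq L_2\simeq\CO_X$. Then $\theta_\delta$ vanishes on both sides of the middle edge, and each of its two orientations has weight $1/2$. There are $4!/2$ labelled paths. Their total contribution is
\[
-\tfrac12\,b(\CO_X,\CO_X)=-\tfrac12\big(h^0(M_1^{-1})+h^1(M_1^{-1})-1-g\big)=-h^0(M_1^{-1})+\tfrac{\ell}{2}+1.
\]
This proves the second assertion. Finally, if $g\geq1$ and $0\leq\ell\leq2g-2$, there are line bundles of degree $\ell$ with both $h^0$ and $h^1$ nonzero, while one of the two vanishes for a general one.
So $h^0$ is not constant on $\mathrm{Pic}^\ell(X)$.

\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah. Vector bundles over an elliptic curve. {\it Proc. London Math. Soc.} 7 (1957).

\bibitem{BBS} K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i. Motivic degree zero Donaldson-Thomas invariants. {\it Invent. Math.} 192 (2013).

\bibitem{Bridgeland} T.~Bridgeland. Hall algebras and curve-counting invariants. {\it J. Amer. Math. Soc.} 24 (2011).

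\bibitem{Bu} C.~Bu. A motivic integral identity for $(-1)$-shifted symplectic stacks. arXiv:2405.10092.

\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, and T.~P\u{a}durariu. Cohomology of symmetric stacks. arXiv:2502.04253.

\bibitem{chamberII} W.-y. Chuang, D.-E. Diaconescu, and G.~Pan. Chamber structure and wallcrossing in the ADHM theory of curves II. {\it J. Geom. Phys.} 62 (2012).

\bibitem{CDP} W.-y. Chuang, D.-E. Diaconescu, and G.~Pan. Rank two ADHM invariants and wallcrossing. arXiv:1002.0579.

\bibitem{CW} W.-y. Chuang and C.-H. Wang. On some computations of higher rank refined Donaldson-Thomas invariants. arXiv:1409.2198.

\bibitem{DL} J.~Denef and F.~Loeser. Geometry on arc spaces of algebraic varieties. In {\it European Congress of Mathematics, Vol. I}, Progr. Math. 201, Birkh\"auser, 2001.

\bibitem{Descombes} P.~Descombes. Hyperbolic localization of the Donaldson-Thomas sheaf. arXiv:2201.12215.

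\bibitem{modADHM} D.-E. Diaconescu. Moduli of ADHM sheaves and the local Donaldson-Thomas theory. {\it J. Geom. Phys.} 62 (2012).

\bibitem{chamberI} D.-E. Diaconescu. Chamber structure and wallcrossing in the ADHM theory of curves I. arXiv:0904.4451.

\bibitem{HL} D.~Halpern-Leistner. On the structure of instability in moduli theory. arXiv:1411.0627.

\bibitem{JoyceIII} D.~Joyce. Configurations in abelian categories III. Stability conditions and identities. {\it Adv. Math.} 215 (2007).

\bibitem{JS} D.~Joyce and Y.~Song. A theory of generalized Donaldson-Thomas invariants. {\it Mem. Amer. Math. Soc.} 217 (2012).

\bibitem{Kinjo} T.~Kinjo. Dimensional reduction in cohomological Donaldson-Thomas theory. {\it Compos. Math.} 158 (2022).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman. Stability structures, motivic Donaldson-Thomas invariants and cluster transformations. arXiv:0811.2435.

\bibitem{MPS} J.~Manschot, B.~Pioline, and A.~Sen. Wall crossing from Boltzmann black hole halos. {\it JHEP} 07 (2011), 059.

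\bibitem{MR} S.~Meinhardt and M.~Reineke. Donaldson-Thomas invariants versus intersection cohomology of quiver moduli. arXiv:1411.4062.

\bibitem{Mozgovoy} S.~Mozgovoy. Higgs bundles over ${\mathbb P}^1$ and quiver representations. arXiv:1611.08515.

\bibitem{MozRei} S.~Mozgovoy and M.~Reineke. Abelian quiver invariants and marginal wall-crossing. arXiv:1212.0410.

\bibitem{MozSch} S.~Mozgovoy and O.~Schiffmann. Counting Higgs bundles and type A quiver bundles. arXiv:1705.04849.

\bibitem{Nagao} K.~Nagao. On higher rank Donaldson-Thomas invariants. arXiv:1002.3608.

\bibitem{NP} J.~Nicaise and S.~Payne. A tropical motivic Fubini theorem with applications to Donaldson-Thomas theory. arXiv:1703.10228.

\bibitem{Reineke} M.~Reineke. The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli. {\it Invent. Math.} 152 (2003).

\bibitem{RSW} M.~Reineke, J.~Stoppa, and T.~Weist. MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence. {\it Geom. Topol.} 16 (2012).

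\bibitem{Richarz} T.~Richarz. Spaces with ${\mathbb G}_m$-action, hyperbolic localization and nearby cycles. arXiv:1611.01669.

\bibitem{Schiffmann} O.~Schiffmann. Indecomposable vector bundles and stable Higgs bundles over smooth projective curves. {\it Ann. of Math.} 183 (2016).

\end{thebibliography}
\end{document}
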